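\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}

\begin{document}

\title{On the tightness of the square of a sequential fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the square of the sequential fan with $\kappa$ spines has
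tightness $\kappa$, for every infinite $\kappa$ up to the first fixed point of
the aleph function. The same holds up to the first weakly Mahlo cardinal if
$\kappa^{\aleph_0}=\kappa$ or GCH holds. For the same cardinals we compute the
tightness of free Abelian topological groups over metrizable spaces.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The sequential fan $S_\kappa$ has countable tightness. It is an old problem
whether its square has the largest possible tightness, namely $\kappa$; see
\cite{EGKTT} for the history.

Gruenhage and Tanaka \cite{GT} proved this for $\kappa=\aleph_1$. Todorcevic
proved it for regular $\kappa$ from $\square(\kappa)$ and asked what happens in
ZFC, already for $\kappa=\aleph_2$; see \cite{T07}. Other positive results, from
additional combinatorial hypotheses or by forcing, are in \cite{LL}, \cite{BL}
and \cite{LR3}. A related question of Arhangel'skii, Okunev and Pestov \cite{AOP}
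is whether $t(A(Y))=w(Y')$ for metrizable $Y$. Shakhmatov and Yamada \cite{SY}
gave a consistent solution.

We answer both questions positively, in ZFC, for all infinite cardinals up to the
first $\kappa=\aleph_\kappa$. Under a covering assumption which follows from GCH,
we answer them up to the first weakly Mahlo cardinal. See \ref{main}, and see
\ref{limits} for what is left.

The blow-up in our successor step resembles one in Shelah's paper \cite{Sh1018} on chromatic numbers. There
each point of an almost free, non-free structure is blown up to a fibre in which
every admissible sequence of neighbours occurs. A colouring of the large
structure is then pushed down, one fibre at a time, and shows that the small one
is free. For fans we need a function to tend to infinity, rather than to separate
two points. So we ask that the sequences attached to the points
converge. A bounded colour can then depend on only finitely many local solutions.

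In \S1 this gives the step from $\lambda$ to $\lambda^+$. In \S3 we treat many
cardinals at once, with fibres consisting of countable sets with prescribed
suprema. In \S4 pcf theory is used to keep down the number of points. Unlike
\cite{Sh1018}, we cannot start from transversals: by Magidor and Shelah \cite{MS}
these may be compact at $\aleph_{\omega^2+1}$, a cardinal which we cover.

\begin{definition}
1) $S_\kappa$ is the space $(\kappa\times\omega)\cup\{\infty\}$ in which the
points of $\kappa\times\omega$ are isolated and the basic neighbourhoods of
$\infty$ are the sets $\{\infty\}\cup\{(\alpha,n):n\ge h(\alpha)\}$ for
$h:\kappa\to\omega$.

\noindent
2) The tightness $t(Y)$ is the least infinite $\kappa$ such that every point in
the closure of a set $E\subseteq Y$ is in the closure of a subset of $E$ of
cardinality $\le\kappa$.

\noindent
3) $A(Y)$ is the free Abelian topological group over $Y$, the set of non-isolated
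points of $Y$ is $Y'$, and $w$ denotes weight, taken to be infinite.

\noindent
4) $\Reg$ is the class of regular uncountable cardinals, and
$\cf([\lambda]^\rho)$ is computed under inclusion. For limit $\eta$, let $C_\eta$
be a club of $\eta$ of order type $\cf(\eta)$. Let $C_{\eta+1}=\{\eta\}$.
\end{definition}

\section{A sufficient criterion and the successor step}

\begin{definition}\label{inc}
1) A \emph{nest} on $X$ is a decreasing sequence
$\bar A=\langle A_m:m<\omega\rangle$ of subsets of $X$.

\noindent
2) Let $\cF$ be a set of nests on $X$. A set $Z\subseteq X$ is \emph{free} if it
has a \emph{witness}, that is, a function $h:Z\to\omega$ such that for all
$\bar A\in\cF$ and $n<\omega$ there is $m$ with $h>n$ on $A_m\cap Z$.

\noindent
3) For $\lambda\in\Reg$, let $\Inc(\mu,\lambda)$ mean that for some $X$ and $\cF$:
\begin{enumerate}
\item[(a)] $|X|,|\cF|\le\mu$;
\item[(b)] $X$ is not free;
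\item[(c)] every subset of $X$ of cardinality $<\lambda$ is free.
\end{enumerate}
\end{definition}

Translations of the following kind are well known; compare \cite{LL}, \cite{SY}.

\begin{claim}\label{crit}
Assume $\Inc(\mu,\lambda)$.

\noindent
1) $t(S_\kappa^2)\ge\lambda$ for every $\kappa\ge\mu$.

\noindent
2) If $\cf(\mu)>\aleph_0$, $Y$ is metrizable and $w(Y')\ge\mu$, then
$t(A(Y))\ge\lambda$.
\end{claim}

\begin{proof}
1) Take two fans whose spines are indexed by $X$ and by $\cF\times\omega$. Their
product embeds in $S_\kappa^2$. Let
\[
E=\{((x,n),((\bar A,n),m)):\bar A\in\cF,\ n,m<\omega,\ x\in A_m\}.
\]
Consider the neighbourhood of $(\infty,\infty)$ given by a pair $(h,h')$. As $h$
is not a witness for $X$, there are $\bar A,n$ such that every $A_m$ has a member
$x$ with $h(x)\le n$. Taking $m=h'(\bar A,n)$ we get a point of $E$ in the
neighbourhood.

Now let $E'\subseteq E$ have cardinality $<\lambda$, and let $Z$ be the set of
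$x\in X$ appearing in it. Let $h$ extend a witness for $Z$, and let
$h'(\bar A,n)$ be an $m$ such that $h>n$ on $A_m\cap Z$. The neighbourhood given
by $(h,h')$ misses $E'$.

2) Fix a metric. As $\cf(\mu)>\aleph_0$, for some $\varepsilon>0$ there are $\mu$
points of $Y'$ at mutual distances $\ge\varepsilon$. So there is a discrete
family of one-to-one convergent sequences $y_{z,n}\to y_z$, with
$y_{z,n}\ne y_z$, where $z$ ranges over the disjoint union of $X$ and
$\cF\times\omega$. Map $E$ into $A(Y)$ by
\[
\pi((z,n),(z',m))=(y_{z,n}-y_z)+(y_{z',m}-y_{z'}).
\]
For a neighbourhood $V$ of $0$ and each $z$, almost all $y_{z,n}-y_z$ lie in $V$.
So $\pi[E]$ meets $V+V$ by part (1), and $0$ is in its closure.

Given $E',h,h'$ as in part (1), put $F(y_{z,n})=1$ if $n<(h\cup h')(z)$. Put
$F=0$ at the other terms of the sequences and at their limits. Extend $F$
continuously to $Y$ by Tietze's theorem, and then to a continuous homomorphism
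$A(Y)\to\mathbb R$. It is $\ge1$ on $\pi[E']$, so $0$ is not in the closure of
$\pi[E']$.
\end{proof}

The next claim already settles the problem for every $\aleph_n$, and shows the
idea in its simplest form.

\begin{claim}\label{step}
1) $\Inc(\aleph_1,\aleph_1)$ holds.

\noindent
2) If $\lambda\in\Reg$ and $\Inc(\lambda,\lambda)$, then
$\Inc(\lambda^+,\lambda^+)$.
\end{claim}

\begin{proof}
If $\cf(\alpha)=\aleph_0$, let $\langle\alpha_l:l<\omega\rangle$ list $C_\alpha$
in increasing order.

1) On $\omega_1$ take the nests of intervals
$\langle(\alpha_m,\alpha):m<\omega\rangle$, for limit $\alpha$. On a countable set
any one-to-one function is a witness. A function $\omega_1\to\omega$ is constant
on a cofinal subset of some limit $\alpha$, so it is not a witness.

2) Let $(X,\cF)$ exemplify $\Inc(\lambda,\lambda)$; we may assume $X=\lambda$.
Let $W=\{\alpha<\lambda^+:\cf(\alpha)=\aleph_0\}$. Choose
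$c:[\lambda^+]^2\to\lambda$ such that $c(\cdot,\zeta)$ is one-to-one on $\zeta$ for
every $\zeta$. The new set of points is $\lambda\times W$. For $\bar A\in\cF$,
$\gamma<\lambda$ and $\alpha'\in W$, define a nest $\bar B$ by letting
$(i,\alpha)\in B_m$ iff
\begin{enumerate}
\item[(a)] $i\in A_m\cap\gamma$;
\item[(b)] $\alpha_l=\alpha'_l$ for $l<m$;
\item[(c)] for some $l,k$ we have $\alpha_l<\alpha'_k$ and
$c(\alpha_l,\alpha'_k)>\gamma$.
\end{enumerate}
There are at most $\lambda^+$ such nests, so the following two statements suffice.

\begin{enumerate}
\item[$\boxplus_1$] $\lambda\times W$ is not free.
\end{enumerate}

\noindent
[Why? Let $h:\lambda\times W\to\omega$. No $h(\cdot,\alpha)$ is a witness for $X$.
So for each $\alpha$ there are $\bar A,n,\gamma$ such that every $A_m\cap\gamma$
has a member $i$ with $h(i,\alpha)\le n$. One triple $\bar A,n,\gamma$ serves all
$\alpha$ in a stationary set $W'$. It is enough to find $\alpha'\in W'$ such that
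for every $m$ some $\alpha\in W'$ satisfies (b) and (c).

Suppose there is none. By Fodor's lemma, on a stationary $W''\subseteq W'$ both
the failing $m$ and $\langle\alpha'_l:l<m\rangle$ are constant. The set
$P=\bigcup\{C_\alpha:\alpha\in W''\}$ is unbounded in $\lambda^+$. So for some
$\alpha'\in W''$ and $k$ we have $|P\cap\alpha'_k|=\lambda$. As
$c(\cdot,\alpha'_k)$ is one-to-one, some $\alpha\in W''$ satisfies (c). It also
satisfies (b), a contradiction.]

\begin{enumerate}
\item[$\boxplus_2$] $Z=\lambda\times(W\cap\beta)$ is free for every
$\beta<\lambda^+$.
\end{enumerate}

\noindent
[Why? Listing $\beta$ in order type $\le\lambda$, we find $e:\beta\to\lambda$ with
$c(\zeta,\zeta')\le\max\{e(\zeta),e(\zeta')\}$ for $\zeta<\zeta'<\beta$. For
$\varepsilon<\lambda$ let $h_\varepsilon$ be a witness for the set
$\varepsilon\subseteq X$. Given $(i,\alpha)\in Z$, let $l$ be least with
$e(\alpha_l)>i$, and put
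\[
h(i,\alpha)=\max\{l,h_{e(\alpha_l)}(i)\}.
\]
If there is no such $l$, put $h(i,\alpha)=0$.

Fix $n$ and the nest $\bar B$ given by $\bar A,\gamma,\alpha'$. If some
$\alpha'_k\ge\beta$ then $B_{k+1}\cap Z=\emptyset$, so assume
$C_{\alpha'}\subseteq\beta$. For large $m$, the number $l$ exists for all members
of $B_m\cap Z$. This follows from (b) if some $e(\alpha'_k)$ exceeds $\gamma$, and
from (c) otherwise. Suppose also that $m>n$, $(i,\alpha)\in B_m\cap Z$ and
$h(i,\alpha)\le n$. Then $i\in A_m\cap\varepsilon$ and $h_\varepsilon(i)\le n$ for
some $\varepsilon\in\{e(\alpha'_0),\dots,e(\alpha'_n)\}$. These finitely many
$h_\varepsilon$ are witnesses, so this is impossible for large $m$.]
\end{proof}

\section{Colourings and increasing sequences}

The two claims of this section use known arguments. The first is a weak
rectangular colouring theorem. It is proved by Todorcevic's walks and his way of
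lifting colourings along a scale \cite{T87}; compare \cite{Shg}, \cite{RT}.
Products are ordered pointwise.

\begin{claim}\label{col}
Assume that $\kappa\in\Reg$, that no cardinal $\le\kappa$ is weakly Mahlo, and
that $u\subseteq\Reg\cap\kappa$ is finite. Then there is
$c=c_{\kappa,u}:[\kappa]^2\to\prod u$ such that for all unbounded
$A,B\subseteq\kappa$ and all $\varepsilon\in\prod u$ there are $\alpha\in A$ and
$\beta\in B$ with $\alpha<\beta$ and $c(\alpha,\beta)\ge\varepsilon$.
\end{claim}

\begin{proof}
We use induction on $\kappa$.

\medskip\noindent
\underline{Case 1}: $\kappa=\mu^+$ with $\mu$ regular.

Choose $d:\kappa\to\prod u$ taking each value on a stationary set of ordinals of
cofinality $\mu$. The walk from $\beta$ to $\alpha$ is the finite sequence
$\beta=\beta_0>\dots>\beta_k=\alpha$ with
$\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$. Let $c(\alpha,\beta)$ be the
pointwise maximum of $d$ on it.

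Given $A,B,\varepsilon$, choose $\gamma=\sup(A\cap\gamma)$ of cofinality $\mu$ with
$d(\gamma)=\varepsilon$, and choose $\beta\in B$ above $\gamma$. For each
$\beta_i>\gamma$ on the walk from $\beta$ to $\gamma$, the set
$C_{\beta_i}\cap\gamma$ has order type $<\mu$, so it is bounded in $\gamma$. If
$\alpha\in A\cap\gamma$ is above these bounds, the walk from $\beta$ to $\alpha$
passes through $\gamma$.

\medskip\noindent
\underline{Case 2}: $\kappa=\mu^+$ with $\nu=\cf(\mu)<\mu$.

By \cite[Ch.~II, 1.5]{Shg} there are regular cardinals $\mu_i$ $(i<\nu)$ increasing
to $\mu$, and a sequence $\langle g_\alpha:\alpha<\kappa\rangle$ which is increasing
and cofinal in $\prod_i\mu_i$ modulo bounded sets. We may assume that $\mu_0$ is
above $\nu$ and the members of $u$. For unbounded $A\subseteq\kappa$ the functions
$g_\alpha$ $(\alpha\in A)$ are cofinal, so $\{g_\alpha(i):\alpha\in A\}$ is unbounded
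in $\mu_i$ for all large $i$. If there is a largest $i$ with
$g_\beta(i)<g_\alpha(i)$, let $c(\alpha,\beta)=c_{\mu_i,u}(g_\beta(i),g_\alpha(i))$.
Otherwise let $c(\alpha,\beta)$ be zero.

Given $A,B,\varepsilon$, choose $A_i\subseteq A$ of cardinality $\le\mu_i$ with
$\{g_\alpha(i):\alpha\in A_i\}=\{g_\alpha(i):\alpha\in A\}$. Let
$g(j)=\sup\{g_\alpha(j):\alpha\in\bigcup_{i<j}A_i\}<\mu_j$. There are $i_0$ and an
unbounded $B'\subseteq B$, lying above $\bigcup_iA_i$, such that $g_\beta(j)\ge g(j)$
for $\beta\in B'$ and $j\ge i_0$. Choose $i\ge i_0$ at which both $A$ and $B'$ give
unbounded sets of values. By induction there are $\beta\in B'$ and $\alpha\in A_i$
with $g_\beta(i)<g_\alpha(i)$ and
$c_{\mu_i,u}(g_\beta(i),g_\alpha(i))\ge\varepsilon$. For $j>i$ we have
$g_\alpha(j)\le g(j)\le g_\beta(j)$, so $c(\alpha,\beta)\ge\varepsilon$.

\medskip\noindent
\underline{Case 3}: $\kappa$ is weakly inaccessible.

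Some club of $\kappa$ consists of singular cardinals, and it reflects at no
inaccessible. So \cite[Theorem C]{LR1} gives, for each $\sigma\in u$, a function
$c_\sigma:[\kappa]^2\to\sigma$ with the following property. For every $i<\sigma$,
any family of $\kappa$ disjoint pairs has a subfamily of cardinality $\kappa$ in
which $\min c_\sigma[a\times b]>i$ whenever $\max a<\min b$. Let
$c=\langle c_\sigma:\sigma\in u\rangle$. Start with $\kappa$ successive pairs, each
meeting both $A$ and $B$, and thin out once for each $\sigma\in u$. Any two of the
remaining pairs provide $\alpha$ and $\beta$.
\end{proof}

The second claim is Shelah's construction of better scales, see
\cite[Ch.~II, \S1]{Shg}.

\begin{claim}\label{better}
Assume that $\nu=\cf(\mu)<\mu$ and that the regular cardinals $\mu_\xi$ $(\xi<\nu)$
increase to $\mu$. Assume that any $\mu^+$ members of $\prod_\xi\mu_\xi$ have an
upper bound modulo bounded sets. Then there are $f_\alpha:\nu\to\mu$, for
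$\alpha<\mu^+$, such that
\begin{enumerate}
\item[$(*)$] for every $\eta<\mu^+$ there is $e_\eta:\eta+1\to\nu$ with
$f_\alpha(\xi)<f_{\alpha'}(\xi)$ whenever $\alpha<\alpha'\le\eta$ and
$\xi\ge\max\{e_\eta(\alpha),e_\eta(\alpha')\}$.
\end{enumerate}
\end{claim}

\begin{proof}
By recursion choose $f_\alpha\in\prod_\xi\mu_\xi$ eventually strictly above each
earlier $f_\gamma$ and each of the functions
$\xi\mapsto\sup\{f_\gamma(\xi):\gamma\in C_\eta\cap\alpha\}$, for $0<\eta<\mu^+$. As
$|C_\eta|<\mu$, the values of such a function are $<\mu_\xi$ for all large $\xi$, so
the choice is possible.

We define $e_\eta$ by induction on $\eta$, with $e_\eta(\eta)=0$. If
$\eta=\gamma+1$, increase each $e_\gamma(\alpha)$ to a point from which
$f_\alpha<f_\eta$. If $\eta$ is a limit and $\alpha<\eta$, let
$\alpha^*=\min(C_\eta\setminus(\alpha+1))$. Choose
$e_\eta(\alpha)\ge e_{\alpha^*}(\alpha)$ so that from this point on
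$f_\alpha<f_\eta$, $f_\alpha<f_{\alpha^*}$, and $f_\gamma\le f_\alpha$ for all
$\gamma\in C_\eta\cap(\alpha+1)$. Let $\alpha<\alpha'<\eta$. If
$\alpha^*=(\alpha')^*$, use the induction hypothesis. Otherwise
$\alpha^*\le\alpha'$, and $f_\alpha(\xi)<f_{\alpha^*}(\xi)\le f_{\alpha'}(\xi)$ for the
relevant $\xi$.
\end{proof}

\section{Fibres of countable sets}

In this section $\lambda\in\Reg$ and no cardinal $\le\lambda$ is weakly Mahlo. On a
first reading one may take $R=\Reg\cap(\lambda+1)$ below; then there is no $\theta$.

\begin{definition}\label{frame}
1) Let $R\subseteq\Reg$. Call $\kappa\in R$ \emph{ordinary} if every member of
$\Reg\cap\kappa$ is $\le$ some member of $R\cap\kappa$.

\noindent
2) A \emph{frame} for $\lambda$ is a pair $p=(R,\bar f)$ such that:
\begin{enumerate}
\item[(a)] $R\subseteq\Reg$ and $\max R=\lambda$;
\item[(b)] if $\mu$ is singular and $\mu^+\in R$, then
$\cf(\mu)\in R\cup\{\aleph_0\}$;
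\item[(c)] either all members of $R$ are ordinary and $\bar f$ is empty, or there is
exactly one exception $\theta$. In the latter case $\theta=\mu_*^+$, where
$\nu=\cf(\mu_*)<\mu_*$, and $\bar f=\langle f_\alpha:\alpha<\theta\rangle$ is a
sequence of functions $\nu\to\mu_*$ satisfying $(*)$ of \ref{better}.
\end{enumerate}

\noindent
3) Fix a large regular $\chi$ and a well ordering $<_\chi$ of $H(\chi)$. Elementary
submodels and Skolem hulls $\Sk$ refer to $(H(\chi),\in,<_\chi)$. Auxiliary objects
such as $C_\eta$, $c_{\kappa,u}$ and $e_\eta$ are chosen $<_\chi$-first, so they are
definable from $p$ and their indices.

\noindent
4) Let $\cl(v)=\Sk(v\cup\{p\})\cap(\lambda+1)$. Call $M$ \emph{closed} if it is
countable and $M=\cl(M)$. For any set $M$ let $\delta_\kappa(M)=\sup(M\cap\kappa)$.

\noindent
5) A family $X$ of closed sets is \emph{rich} for $p$ if:
\begin{enumerate}
\item[(a)] for every $q\in H(\chi)$ there are $M\in X$ and a countable elementary
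submodel $N\supseteq M\cup\{p,q\}$ such that $\delta_\kappa(M)=\delta_\kappa(N)$ for
all $\kappa\in R\cap M$;
\item[(b)] if $\theta$ exists and $\nu=\aleph_0$, then
$\Rang(f_{\delta_\theta(M)})\subseteq M$ for all $M\in X$.
\end{enumerate}
\end{definition}

\begin{claim}\label{rich}
If $X$ is rich for a frame for $\lambda$, then $\Inc(|X|,\lambda)$.
\end{claim}

\begin{proof}
Enumerate each $M\in X$ in order type $\omega$, and let $M\rest k$ be the sequence
of its first $k$ members. Let $M'\in X$, $k<\omega$ and $u=R\cap\Rang(M'\rest k)$.
Define $B_k(M')$ as the set of $M\in X$ such that $M\rest k=M'\rest k$ and, for every
$\kappa\in u$:
\begin{enumerate}
\item[$(\alpha)$] $\delta_\kappa(M)<\delta_\kappa(M')$;
\item[$(\beta)$] if $\kappa$ is ordinary, there is $\alpha'\in M'\cap\kappa$ above
$\delta_\kappa(M)$ such that
\[
c_{\kappa,u\cap\kappa}(\delta_\kappa(M),\alpha')(\sigma)\ge\delta_\sigma(M')
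\quad\text{for all }\sigma\in u\cap\kappa;
\]
\item[$(\gamma)$] if $\kappa=\theta$ and $\nu\in u$, there are
$\alpha\in M\cap\theta$, $\alpha'\in M'\cap\theta$ and $\xi\in[\delta_\nu(M'),\nu)$
with $\alpha<\alpha'$ and $f_\alpha(\xi)\ge f_{\alpha'}(\xi)$.
\end{enumerate}
The nests are $\langle\bigcup_{k\ge m}B_k(M'):m<\omega\rangle$, for $M'\in X$. For
$\beta<\lambda$ let $X_\beta=\{M\in X:\delta_\lambda(M)\le\beta\}$. Every subset of
$X$ of cardinality $<\lambda$ is included in some $X_\beta$, so $\boxplus_1$ and
$\boxplus_4$ below suffice.

\begin{enumerate}
\item[$\boxplus_1$] $X$ is not free.
\end{enumerate}

\noindent
[Why? Let $h:X\to\omega$. Apply \ref{frame}(5)(a) to a $q$ coding $X$, $h$ and the
enumerations, and get $M'$ and $N$. Fix $k$. We shall find $M\in B_k(M')$ with
$h(M)=h(M')$; as $k$ is arbitrary, $h$ is then not a witness.

Let $\kappa_0<\dots<\kappa_{r-1}$ list $u=R\cap\Rang(M'\rest k)$. For $i\le r$, call
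$T\subseteq X$ \emph{$i$-large} if for all $\gamma_j<\kappa_j$ $(i\le j<r)$ there is
$M\in T$ with $\delta_{\kappa_j}(M)>\gamma_j$ for all these $j$. So $r$-large means
non-empty. The set
\[
T_0=\{M\in X:h(M)=h(M'),\ M\rest k=M'\rest k\}
\]
belongs to $N$. It is $0$-large: otherwise there is a counterexample
$\langle\gamma_j:j<r\rangle$ in $N$, while $M'\in T_0$ and
$\delta_{\kappa_j}(M')=\delta_{\kappa_j}(N)>\gamma_j$ for all $j$.

For $i<r$ and $\alpha<\delta<\kappa_i$ consider the fibre
\[
T^i_{\alpha,\delta}=\{M\in T:\alpha\in M,\ \delta_{\kappa_i}(M)=\delta\}.
\]
Let $D_i(T)$ be the set of pairs $(\alpha,\delta)$ for which it is $(i+1)$-large.
If $T$ is $i$-large, both projections of $D_i(T)$ are unbounded in $\kappa_i$.
Indeed, for $\gamma<\kappa_i$ the set $\{M\in T:\delta_{\kappa_i}(M)>\gamma\}$ is
$(i+1)$-large, and it is the union of the $\kappa_i$ fibres with $\alpha>\gamma$. One
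of these is $(i+1)$-large, as the later $\kappa_j$ are regular and $>\kappa_i$.

Let $\cT_0=\{T_0\}$ and
$\cT_{i+1}=\{T^i_{\alpha,\delta}:T\in\cT_i,\ (\alpha,\delta)\in D_i(T)\}$. So
$\cT_i\in N$, its members are $i$-large, and $|\cT_i|<\kappa_i$ for $i<r$.

Fix $i<r$ and write $\kappa=\kappa_i$. For $T\in\cT_i$ and
$\varepsilon\in\prod(u\cap\kappa)$, call $\alpha'<\kappa$ \emph{good} for
$(T,\varepsilon)$ if some $(\alpha,\delta)\in D_i(T)$ satisfies:
\begin{itemize}
\item $\delta<\alpha'$;
\item if $\kappa$ is ordinary, then
$c_{\kappa,u\cap\kappa}(\delta,\alpha')\ge\varepsilon$;
\item if $\kappa=\theta$ and $\nu\in u$, then $f_\alpha(\xi)\ge f_{\alpha'}(\xi)$ for
some $\xi\ge\varepsilon(\nu)$.
\end{itemize}
Every large enough $\alpha'<\kappa$ is good. For ordinary $\kappa$ this follows from
\ref{col}, and for $\kappa=\theta$ with $\nu\notin u$ it is trivial. In the remaining
case choose $D\subseteq D_i(T)$ of cardinality $\le\mu_*$ which yields the same pairs
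$(\xi,f_\alpha(\xi))$ as all of $D_i(T)$. Let $\alpha'$ be above all ordinals
appearing in $D$. Choose $(\alpha'',\delta'')\in D_i(T)$ with $\alpha''>\alpha'$, and
by $(*)$ choose $\xi\ge\varepsilon(\nu)$ with $f_{\alpha'}(\xi)<f_{\alpha''}(\xi)$.
Some $(\alpha,\delta)\in D$ has $f_\alpha(\xi)=f_{\alpha''}(\xi)$, so $\alpha'$ is good.

There are fewer than $\kappa$ pairs $(T,\varepsilon)$. So above some ordinal
$<\kappa$ every $\alpha'$ is good for all of them, and the least such ordinal is in
$N$. As $\delta_\kappa(M')=\delta_\kappa(N)$, some $\alpha'_i\in M'\cap\kappa_i$ is
good for all the pairs, including those which are not in $N$.

Now choose $T_i\in\cT_i$ by induction on $i\le r$. Let
$T_{i+1}=(T_i)^i_{\alpha,\delta}$, where $(\alpha,\delta)$ shows that $\alpha'_i$ is
good for $T_i$ and $\langle\delta_\sigma(M'):\sigma\in u\cap\kappa_i\rangle$. Any
$M\in T_r$ is as required.]

\medskip
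From now on fix $\beta<\lambda$, and write $M[\beta]=\cl(M\cup\{\beta\})$. Given
$M\in X_\beta$, let $\kappa$ be the least member of $R\cap M$ such that $M[\beta]$
meets the interval $[\delta_\kappa(M),\kappa)$. It exists because $\lambda$
qualifies. Put $\delta=\delta_\kappa(M)$ and $\eta=\min(M[\beta]\setminus\delta)$. By
these choices,
\begin{enumerate}
\item[$\boxplus_2$] $M[\beta]\cap\eta\subseteq\delta$, and
$M[\beta]\cap\sigma\subseteq\delta_\sigma(M)$ for every $\sigma\in R\cap M\cap\kappa$.
\end{enumerate}
Next,
\begin{enumerate}
\item[$\boxplus_3$] one of the following holds:
\begin{enumerate}
\item[(i)] $\eta=\delta$;
\item[(ii)] $\kappa$ is ordinary, $\eta$ is a limit, $\delta\in C_\eta$, and
$\cf(\eta)\le\sigma$ for some $\sigma\in R\cap M\cap\kappa$;
\item[(iii)] $\kappa=\theta$ and $\nu\in R\cap M$.
\end{enumerate}
\end{enumerate}

\noindent
[Why? First let $\kappa=\theta$. If $\nu>\aleph_0$ then (iii) holds by
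\ref{frame}(2)(b). If $\nu=\aleph_0$, let $l=e_\eta(\delta)$. By $(*)$, the ordinal
$\delta$ is the only $\alpha\le\eta$ with $e_\eta(\alpha)\le l$ and
$f_\alpha(l)=f_\delta(l)$. Since $f_\delta(l)\in M$ by \ref{frame}(5)(b), we get
$\delta\in M[\beta]$, which is (i).

Now let $\kappa$ be ordinary and $\delta<\eta$. By $\boxplus_2$, $\eta$ is a limit
ordinal, and $\min(C_\eta\setminus\alpha)<\delta$ for every $\alpha\in M\cap\kappa$. So
$\delta$ is a limit point of $C_\eta$. Hence $\delta\in C_\eta$ and
$\cf(\eta)>\aleph_0$. It remains to find $\sigma$.

If $\kappa$ is the successor of a regular cardinal, let $\sigma$ be that cardinal. It
is in $M$, it is $\ge\cf(\eta)$, and it is in $R$ because $\kappa$ is ordinary.

If $\kappa=\mu^+$ with $\mu$ singular, let $\langle\sigma_\xi:\xi<\cf(\mu)\rangle$ be
the $<_\chi$-first increasing sequence from $R$ with limit $\mu$. The least $\xi$ with
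$\sigma_\xi\ge\cf(\eta)$ is in $M[\beta]$. Some $\xi'\in M\cap\cf(\mu)$ is $\ge\xi$:
this is trivial if $\cf(\mu)=\aleph_0$, and otherwise follows from \ref{frame}(2)(b)
and $\boxplus_2$. Let $\sigma=\sigma_{\xi'}$.

If $\kappa$ is weakly inaccessible, let $E$ be the $<_\chi$-first club of $\kappa$
consisting of singular cardinals. As $M$ is closed, $\delta\in E$. So
$\max(E\cap(\eta+1))$ lies in $M[\beta]\cap[\delta,\eta]$ and therefore equals $\eta$.
Thus $\cf(\eta)<\eta$, and $\cf(\eta)<\delta$ by $\boxplus_2$. Choose
$\alpha\in M\cap\kappa$ above $\cf(\eta)$ and let $\sigma=\min(R\setminus\alpha)$.]

\begin{enumerate}
\item[$\boxplus_4$] $X_\beta$ is free.
\end{enumerate}

\noindent
[Why? To each $M\in X_\beta$ attach $\kappa$, $\eta$, a clause of $\boxplus_3$ which
holds, and a cardinal $\sigma$. The latter is $\kappa$ for (i), is as stated for (ii),
and is $\nu$ for (iii). List the Skolem terms as $\langle\tau_l:l<\omega\rangle$. Let
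$h(M)$ be the least $n$ such that $\kappa,\sigma\in\Rang(M\rest n)$ and $\eta$ is the
value of some $\tau_l$, $l<n$, at arguments from $\Rang(M\rest n)\cup\{\beta,p\}$.

Suppose that $h$ is not a witness. Then there are $M'\in X$, $n<\omega$, an infinite
$K\subseteq\omega\setminus n$, and $M_k\in B_k(M')\cap X_\beta$ with $h(M_k)\le n$ for
$k\in K$. As $M_k\rest n=M'\rest n$, there are only finitely many possibilities for
the objects attached to $M_k$. So we may assume that $\kappa,\eta,\sigma$ and the
clause do not depend on $k\in K$. Note that $\kappa,\sigma\in\Rang(M'\rest n)$ and
$\eta\in M'[\beta]$.

Each finite subset of $M'$ is included in $M_k$ for all large $k\in K$. Hence
$M'\cap\kappa\subseteq\eta$. For the same reason, in clauses (ii) and (iii) we get
from $\boxplus_2$ and $(\alpha)$ that
\begin{enumerate}
\item[$\boxplus_{4.1}$] $M'[\beta]\cap\sigma\subseteq\delta_\sigma(M')$, and
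$M_k[\beta]\cap\sigma\subseteq\delta_\sigma(M')$ for $k\in K$.
\end{enumerate}
Fix $k\in K$ and let $u=R\cap\Rang(M'\rest k)$.

In clause (i) we have $\eta=\delta_\kappa(M_k)<\delta_\kappa(M')\le\eta$, which is
absurd.

In clause (ii) let $\alpha'$ be given by $(\beta)$ for $M_k$. As $\alpha'<\eta$, we
have $|C_\eta\cap\alpha'|<\cf(\eta)\le\sigma$. So
\[
\varepsilon=\sup\{c_{\kappa,u\cap\kappa}(\alpha,\alpha')(\sigma):
\alpha\in C_\eta\cap\alpha'\}
\]
is less than $\sigma$. It is definable from $p$, $\eta$ and members of $M'$, so
$\varepsilon<\delta_\sigma(M')$ by $\boxplus_{4.1}$. But
$\delta_\kappa(M_k)\in C_\eta\cap\alpha'$, so $\varepsilon\ge\delta_\sigma(M')$ by
$(\beta)$, a contradiction.

In clause (iii) let $\alpha,\alpha',\xi$ be given by $(\gamma)$ for $M_k$. Then
$\alpha<\alpha'<\eta$, $e_\eta(\alpha)\in M_k[\beta]\cap\nu$ and
$e_\eta(\alpha')\in M'[\beta]\cap\nu$. By $\boxplus_{4.1}$ both values are less than
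$\delta_\nu(M')\le\xi$. So $f_\alpha(\xi)<f_{\alpha'}(\xi)$, contrary to $(\gamma)$.]
\end{proof}

\section{Small rich families and relations to pcf}

We use the following theorems of Shelah. For (1) see \cite[\S3]{Sh420}. The others
are from \cite{Shg}, and all of them are proved in \cite{AM}, parts (4) and (5) in
\S5 there and part (2) in \S7.

\begin{fact}\label{pcf}
1) For uncountable $\rho$, some stationary subset of $[\rho]^{\aleph_0}$ has
cardinality $\cf([\rho]^{\aleph_0})$.

\noindent
2) If $\gamma<\aleph_\gamma$ is a limit ordinal, then
$\cf([\aleph_\gamma]^{|\gamma|})<\aleph_{|\gamma|^{+4}}$.

\noindent
3) Let $\mathfrak b\subseteq\Reg$ with $|\mathfrak b|<\min\mathfrak b$, and let
$J_{<\theta}=\{\mathfrak d\subseteq\mathfrak b:\pcf(\mathfrak d)\subseteq\theta\}$.
Then any fewer than $\theta$ members of $\prod\mathfrak b$ have an upper bound modulo
$J_{<\theta}$. The ideal $J_{<\theta^+}$ is generated by $J_{<\theta}$ and a single set
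$\mathfrak b_\theta$.

\noindent
4) If $\aleph_0<\rho<\lambda$ and $\mathfrak a=\Reg\cap(\rho,\lambda]$ has cardinality
$\le\rho$, then $\cf([\lambda]^\rho)=\max\pcf(\mathfrak a)$.

\noindent
5) Let $\mathfrak a\subseteq\Reg$ and $\varphi\in\Reg$ satisfy
$|\mathfrak a|<\varphi<\min\mathfrak a$. There are $q_0\in H(\chi)$ and
$G\subseteq\prod\mathfrak a$, with $|G|\le\max\pcf(\mathfrak a)$, such that the
following holds. Let $\langle N_\zeta:\zeta\le\varphi\rangle$ be an increasing
continuous chain of elementary submodels of cardinality $\varphi$, with
$(\varphi+1)\cup\{\mathfrak a,q_0\}\subseteq N_0$ and
$\langle N_\xi:\xi\le\zeta\rangle\in N_{\zeta+1}$ for $\zeta<\varphi$. Then
$\langle\delta_\kappa(N_\varphi):\kappa\in\mathfrak a\rangle\in G$.

\noindent
6) For regular $\varphi\ge\aleph_2$ there are cofinal sets $L_\zeta\subseteq\zeta$ of
order type $\omega$, for $\zeta<\varphi$ of countable cofinality, such that every club
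of $\varphi$ includes one of them.
\end{fact}

\begin{claim}\label{mahlo}
If $\lambda\in\Reg$ and no cardinal $\le\lambda$ is weakly Mahlo, then
$\Inc(\cf([\lambda]^{\aleph_0}),\lambda)$.
\end{claim}

\begin{proof}
Use the frame with $R=\Reg\cap(\lambda+1)$. Let $\cS\subseteq[\lambda]^{\aleph_0}$ be
as in \ref{pcf}(1), and let $X=\{\cl(w):w\in\cS\}$. Given $q$, choose $w\in\cS$ such
that $N=\Sk(w\cup\{p,q\})$ satisfies $N\cap\lambda=w$. Then $\cl(w)=w\cup\{\lambda\}$
and $N$ are as in \ref{frame}(5)(a). So $X$ is rich and \ref{rich} applies.
\end{proof}

When $\cf([\lambda]^{\aleph_0})>\lambda$ we leave an interval of cardinals out of $R$.
The largeness of their product gives the sequence $\bar f$ which replaces them.

\begin{claim}\label{fix}
$\Inc(\lambda,\lambda)$ holds for every $\lambda\in\Reg$ below the first fixed point
of the aleph function.
\end{claim}

\begin{proof}
Let $\lambda=\aleph_{\gamma_*}$; it is a successor cardinal. By \ref{mahlo} we may
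assume $\cf([\lambda]^{\aleph_0})>\lambda$, so $\gamma_*>\omega$. Let
$\rho=|\gamma_*|+\aleph_1<\lambda$. There are at most $\rho$ cardinals below $\lambda$,
and the singular ones have cofinality $\le\rho$.

\begin{enumerate}
\item[$\boxplus_1$] $\cf([\rho]^{\aleph_0})\le\lambda$.
\end{enumerate}

\noindent
[Why? This is clear if $\rho=\aleph_1$. Otherwise $\aleph_\rho\le\lambda$, so it
suffices to prove $\cf([\sigma]^{\aleph_0})<\aleph_\sigma$ by induction on the infinite
cardinal $\sigma\le\rho$. For $\sigma=\aleph_0$ this is trivial. For successors use
$\cf([\sigma^+]^{\aleph_0})\le\sigma^+\cdot\cf([\sigma]^{\aleph_0})$. If
$\sigma=\aleph_\gamma$ with $\gamma$ a limit, then $|\gamma|^{+4}<\sigma$. By
\ref{pcf}(2) and the induction hypothesis,
\[
\cf([\sigma]^{\aleph_0})\le\cf([\sigma]^{|\gamma|})\cdot\cf([|\gamma|]^{\aleph_0})
<\aleph_{|\gamma|^{+4}}<\aleph_\sigma.]
\]

Let $\mu_*$ be the least cardinal $\ge\rho$ such that
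$\max\pcf(\Reg\cap(\mu_*,\lambda])=\lambda$; the predecessor of $\lambda$ is a
candidate. If $\mu_*=\rho$, then \ref{pcf}(4) and $\boxplus_1$ give
$\cf([\lambda]^{\aleph_0})\le\cf([\lambda]^\rho)\cdot\cf([\rho]^{\aleph_0})=\lambda$,
which we have excluded. So $\mu_*>\rho$. Adding one regular cardinal $<\lambda$ to the
interval does not change its $\max\pcf$, so $\mu_*$ is a limit cardinal. Hence it is
singular, with $\nu=\cf(\mu_*)\le\rho$. Let $\theta=\mu_*^+\le\lambda$.

\begin{enumerate}
\item[$\boxplus_2$] The assumption of \ref{better} holds for $\mu_*$.
\end{enumerate}

\noindent
[Why? Apply \ref{pcf}(3) to $\mathfrak b=\Reg\cap(\rho,\mu_*)$. By the minimality of
$\mu_*$, no end segment of $\mathfrak b$ belongs to $J_{<\theta^+}$. So we can choose
$\mu_\xi\in\mathfrak b\setminus\mathfrak b_\theta$ $(\xi<\nu)$ increasing to $\mu_*$. A
subset of $\{\mu_\xi:\xi<\nu\}$ which is in $J_{<\theta^+}$ is in $J_{<\theta}$. Its
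$\max\pcf$ is then less than $\mu_*$, so it is bounded in $\mu_*$. Finally, any $\theta$
functions have an upper bound modulo $J_{<\theta^+}$.]

\medskip
Let $\bar f$ be given by \ref{better}, and let
\[
R=\{\kappa\in\Reg:\kappa\le\rho\text{ or }\theta\le\kappa\le\lambda\}.
\]
Then $p=(R,\bar f)$ is a frame, and $\theta$ is its only non-ordinary member. By
\ref{rich} it remains to find a rich family of cardinality $\le\lambda$.

Let $\mathfrak a=\Reg\cap(\theta,\lambda]$ and $\varphi=\rho^+<\mu_*$. Take $q_0,G$ from
\ref{pcf}(5), with $G=\{\emptyset\}$ if $\mathfrak a$ is empty; so $|G|\le\lambda$. We
may discard from $G$ all functions having a value whose cofinality is not $\varphi$. For
$g\in G$ and $\kappa\in\mathfrak a$ fix an increasing continuous cofinal map
$d_{g,\kappa}:\varphi\to g(\kappa)$. Let the sets $L_\zeta$ be as in \ref{pcf}(6). By
$\boxplus_1$ and \ref{pcf}(1), fix a stationary $\cS\subseteq[\rho]^{\aleph_0}$ of
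cardinality $\le\lambda$. For $\alpha<\theta$ of countable cofinality let
$v_\alpha=C_\alpha\cup\Rang(f_\alpha)$ if $\nu=\aleph_0$, and $v_\alpha=C_\alpha$
otherwise.

Suppose that $g\in G$, $w\in\cS$, and that $\zeta<\varphi$ and $\alpha<\theta$ have
countable cofinality. Let $M(g,\zeta,\alpha,w)$ be the least closed set $M$ such that
\[
w\cup v_\alpha\subseteq M\qquad\text{and}\qquad
d_{g,\kappa}[L_\zeta]\subseteq M\text{ for all }\kappa\in\mathfrak a\cap M.
\]
Let $X$ consist of those $M=M(g,\zeta,\alpha,w)$ for which $\delta_\theta(M)=\alpha$.
Then $|X|\le\lambda$ and \ref{frame}(5)(b) holds.

\begin{enumerate}
\item[$\boxplus_3$] $X$ satisfies \ref{frame}(5)(a).
\end{enumerate}

\noindent
[Why? Given $q$, we choose the parameters from the top down. Take a chain as in
\ref{pcf}(5) with $p,q\in N_0$, and let
$g=\langle\delta_\kappa(N_\varphi):\kappa\in\mathfrak a\rangle\in G$. As
$|\mathfrak a|<\varphi$, for a club of $\xi<\varphi$ we have
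$d_{g,\kappa}(\xi)=\delta_\kappa(N_\xi)$ for all $\kappa\in\mathfrak a$. Choose $\zeta$
such that this club includes $L_\zeta$, and let
$v=\{p,q\}\cup\{N_\xi:\xi\in L_\zeta\}$. This is a countable subset of $N_\zeta$.

Next choose $\alpha\in(\mu_*,\theta)$ of countable cofinality with
$\Sk(v\cup\alpha)\cap\theta=\alpha$. Lastly choose $w\in\cS$ such that
$N=\Sk(v\cup v_\alpha\cup w)$ satisfies $N\cap\rho=w$.

Let $M=M(g,\zeta,\alpha,w)$. If $\kappa\in\mathfrak a\cap N$ and $\xi\in L_\zeta$, then
$d_{g,\kappa}(\xi)=\delta_\kappa(N_\xi)\in N$. Hence $M\subseteq N$ by the minimality of
$M$. Now let $\kappa\in R\cap M$.
\begin{itemize}
\item If $\kappa\le\rho$, then $M\cap\kappa=w\cap\kappa=N\cap\kappa$.
\item For $\kappa=\theta$, note that $v_\alpha\cup w\subseteq\alpha$. So
$C_\alpha\subseteq M\cap\theta\subseteq N\cap\theta\subseteq\alpha$, and both suprema
are $\alpha$. In particular $M\in X$.
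\item If $\kappa\in\mathfrak a$, then
$\delta_\kappa(M)\ge\sup d_{g,\kappa}[L_\zeta]=\delta_\kappa(N_\zeta)$. On the other
hand $N\subseteq\Sk(N_\zeta\cup\theta)$, so each member of $N\cap\kappa$ is a value of a
function ${}^{<\omega}\theta\to\kappa$ belonging to $N_\zeta$. As $\kappa>\theta$ is
regular, the range of that function is bounded by a member of $N_\zeta\cap\kappa$. Thus
$\delta_\kappa(N)\le\delta_\kappa(N_\zeta)\le\delta_\kappa(M)$.
\end{itemize}
So $\delta_\kappa(M)=\delta_\kappa(N)$ in all cases.]
\end{proof}

\begin{conclusion}\label{main}
Let $\kappa$ be an infinite cardinal satisfying one of the following:
\begin{enumerate}
\item[(a)] $\kappa$ is at most the first fixed point of the aleph function;
\item[(b)] there is no weakly Mahlo cardinal below $\kappa$, and
$\cf([\lambda]^{\aleph_0})\le\kappa$ for every infinite successor cardinal
$\lambda\le\kappa$. The latter holds if $\kappa^{\aleph_0}=\kappa$, and under GCH.
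\end{enumerate}
Then $t(S_\kappa^2)=\kappa$. Also $t(A(Y))=\kappa$ for every metrizable $Y$ with
$w(Y')=\kappa$.
\end{conclusion}

\begin{proof}
We have $t(S_\kappa^2)\le|S_\kappa^2|=\kappa$, and $t(A(Y))\le w(Y')$ is proved in
\cite{AOP}. So it suffices to show that both tightnesses are $\ge\lambda$ for every
infinite successor cardinal $\lambda\le\kappa$.

In case (a) let $\mu=\lambda$, and in case (b) let $\mu=\cf([\lambda]^{\aleph_0})$. Then
$\mu\le\kappa$, and $\Inc(\mu,\lambda)$ holds by \ref{fix} or \ref{mahlo}. Moreover
$\cf(\mu)>\aleph_0$. In case (b) this is because $[\lambda]^{\aleph_0}$ is countably
directed, so a cofinal subset is not a countable union of non-cofinal ones. Now apply
\ref{crit}.
\end{proof}

\begin{remark}\label{limits}
1) Some restriction on $\kappa$ is necessary. If $\kappa_0$ is strongly compact, then
$t(S_\kappa^2)\le\kappa_0$ for all $\kappa$. This is the usual argument: take the limit,
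along a fine $\kappa_0$-complete ultrafilter, of the functions giving neighbourhoods which
miss the small subsets of a given set. We do not decide the cardinals below the first
strongly compact for which both (a) and (b) fail.

\noindent
2) By the translation of LaBerge and Landver \cite[\S2]{LL}, $\Inc(\lambda,\lambda)$ also
gives a first countable space which is ${<}\lambda$-collectionwise Hausdorff but not
${\le}\lambda$-collectionwise Hausdorff. So such spaces, which Fleissner asked about for
$\lambda=\aleph_2$, exist in ZFC for all $\lambda$ as in \ref{fix}.
\end{remark}

\end{document}
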